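\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\boA}{\mathcal{A}}
\newcommand{\boT}{\mathcal{T}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\DeclareMathOperator{\tr}{Tr}

\title{The skein module of small tunnel number one knot complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove that a tunnel number one knot complement without closed essential surfaces has a free Kauffman skein module over $\Z[A^{\pm1}]$. In fact the module is free of finite rank over the polynomial ring generated by any peripheral curve which is not a boundary slope. Torus knots and two-bridge knots are special cases.
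\end{abstract}

To an oriented 3-manifold $M$, J. Przytycki and V. Turaev attached a module $S(M)$ over $R=\Z[A^{\pm1}]$, spanned by framed links subject to the Kauffman relations. Its specialization at $A=-1$ is the algebra $\C[\chi(M)]$ of functions on the scheme of $\mathrm{SL}_2(\C)$-characters \cite{bu2,ps}. Przytycki's Problem 1.92 in \cite{kirby} predicts that the freeness of $S(M)$ is governed by closed essential surfaces. Among knots in $S^3$, freeness was obtained for $(2,2p+1)$-torus knots by D. Bullock \cite{bu1}, for twist knots by Bullock and W. Lo Faro \cite{bl}, for two-bridge knots by T. Q. T. L\^e \cite{le1}, and for all torus knots, over $\C[A^{\pm1}]$, by J. March\'e \cite{ma}. There are similar results for two-bridge links \cite{lt} and for some Seifert manifolds over the disc \cite{lsw}. In the other direction, essential surfaces often produce torsion \cite{bd}.

Each of these computations exhibits a basis adapted to the family at hand. The knots involved have two things in common: they have tunnel number one, and they are \emph{small}, meaning that the complement is irreducible and all its closed incompressible surfaces are boundary parallel. We show that nothing more is needed.

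\begin{theorem}\label{main}
Let $M$ be the complement of a small knot of tunnel number one in $S^3$, or in any $\Z/2$-homology sphere, with $\partial M$ incompressible. Let $\mu\subset\partial M$ be a slope which is not a boundary slope. Then $S(M)$ is a free module of finite rank over $\Z[A^{\pm1}][\mu]$.

In particular $S(M)$ is free over $\Z[A^{\pm1}]$, and $S(M)\otimes\C$ is isomorphic to $\C[A^{\pm1}]\otimes\C[\chi(M)]$.
\end{theorem}

Only finitely many slopes are excluded \cite{hat}. Besides the torus knots and the two-bridge knots, the theorem covers for instance every Montesinos knot with three tangles and tunnel number one, such as the pretzel knots $(-2,3,2k+1)$, see \cite{oe,msy}. By \cite[Theorem 2.0.3]{cgls}, a slope of a small knot whose filling is irreducible and non-Haken is not a boundary slope. The skein module of the filling is a quotient of $S(M)/(\mu+A^2+A^{-2})$, so we obtain the following. Its second part confirms, for these manifolds, the finite generation conjectured by R. Detcherry, E. Kalfagianni and A. Sikora \cite{dks2}.

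\begin{corollary}
Let $K\subset S^3$ be a non-trivial small knot of tunnel number one, with meridian $m$. The skein module of its complement is free of finite rank over $\Z[A^{\pm1}][m]$. Every irreducible non-Haken manifold obtained by surgery on $K$ has a finitely generated skein module over $\Z[A^{\pm1}]$.
\end{corollary}

Our proof gives no explicit basis, and it does not decide whether $\C[\chi(M)]$ has nilpotents. It uses Heegaard genus two in an essential way, so the question for small knots of higher tunnel number is left open.

The main idea is to filter by the intersection number with the meridian of the tunnel. A topological argument shows that this filtration is finite at roots of unity. Generic freeness then gives finite generation away from finitely many primes of $R$, and flatness together with the constancy of the rank removes these primes. Several ingredients are borrowed. The hyperelliptic involution was used to simplify handle slides in \cite{le1,lt} and character varieties in \cite{hlm}. The rotation $\tau$ and the idea of filtering by an intersection number come from \cite{ma}. The handle addition argument is modelled on \cite[Chapter 2]{cgls}. Skein modules of small manifolds were studied through roots of unity in \cite{dks1}, and we pass from one root of unity to another as in K. Habiro's work \cite{hab}.

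After fixing notation we study a relative skein module of the genus two handlebody. We then prove the topological statement and draw its consequences at roots of unity. The filtration and the proof of the theorem come last.

\section{Settings}
A marked point on the boundary of a 3-manifold is a point with a non-zero tangent vector, which prescribes the framing of the strand ending there. Relative skein modules are defined using tangles which end at the marked points, and sliding the marked points along the boundary induces isomorphisms. If a subsurface of the boundary avoids the marked points, its skein algebra acts by insertion in a collar. We write $\delta=-A^2-A^{-2}$, and $T_N$ is the polynomial with $T_N(s+s^{-1})=s^N+s^{-N}$. A subscript $D$ denotes extension of scalars to an $R$-algebra $D$. The result of attaching 2-handles to $W$ along curves $e_1,\dots,e_m$ is written $W[e_1,\dots,e_m]$.

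Fix $M$ and $\mu$ as in the theorem. Then $M=H[c]$, where $H$ is a handlebody of genus two and $c$ is a non-separating curve on $\Sigma=\partial H$. Since $\partial M$ is incompressible, every meridian disc of $H$ meets $c$. Let $X\subset\Sigma$ be the complement of an annulus around $c$, and let $b_1,b_2$ be its boundary curves. The torus $\partial M$ is obtained by capping them off, and $S(\partial M)$ is the quotient of $S(X)$ by the slides over $b_1$ and $b_2$.

Write $H=P\times[-1,1]$, where $P$ is a pair of pants with boundary curves $x,y,z$, so that $S(H)=R[x,y,z]$. Let $\iota$ be the product of $t\mapsto-t$ and the reflection of $P$ in its three seams. It restricts to the hyperelliptic involution of $\Sigma$. We may therefore take $c$ and $X$ invariant, and every non-peripheral simple closed curve of $X$ is isotopic in $X$ to its image.

The curve $c$ contains two fixed points $p,q$, which cut it into arcs $\beta_1,\beta_2$ exchanged by $\iota$. If $p$ and $q$ were the ends of one seam, $c$ would be homologous modulo 2 to the boundary of the meridian disc over this seam, and $H_1(M;\Z/2)$ would have rank two. So they lie on different seams. A Dehn twist along such a disc exchanges the ends of its seam, hence we may assume that $p$ and $q$ both lie on the circle $z\times\{0\}$.

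Mark $p$ and $q$ by vectors pointing to the same side of $c$, and let $V$ be the skein module of $H$ relative to them. By the handle sliding lemma \cite{bl,le1}, $S(M)$ is the cokernel of
$$\omega:V\to S(H),\qquad\omega(\alpha)=\alpha\cup\beta_1-\alpha\cup\beta_2.$$

\section{A relative skein module of the handlebody}
Let $\iota$ act on a tangle by taking its image and reversing the framing vector. This action is trivial on $S(H)$ and gives an involution of $V$. Let $\tau$ be the automorphism of $V$ which slides the marked points half a turn along $c$. Then $\omega\iota=\omega\tau=-\omega$.

Put $\iota'=\tau^{-1}\iota$. Sliding by a quarter of a turn conjugates $\iota'$ to the action of $\iota$ on the skein module relative to two points exchanged by $\iota$. We set
$$V^+=(1+\iota)V,\qquad V^-=(1-\iota')V,\qquad C=V/(V^++V^-).$$
Since $V^++V^-=(1+\iota)V+(1+\tau)V$, the map $\omega$ factors through $C$.

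\begin{lemma}\label{basis}
The $R$-module $V$ is free, and $V^+$ and $V^-$ are free direct summands. Let $N\ge1$, and let $R[T_N(x),T_N(y),T_N(z)]$ act on $V$ by stacking from below. Then $V$ has a basis of $4N^3$ elements over this ring, permuted freely by $\iota$. After a suitable slide of the marked points it has another such basis, whose non-zero images under $1-\iota'$ take $N^3$ values up to sign.
\end{lemma}
\begin{proof}
We use two positions for the marked points, both on $z\times\{0\}$ with vertical vectors. The first is $p,q$, where we study $\iota$. The second is a pair exchanged by $\iota$, obtained by an equivariant slide, where $\iota'$ is identified with $\iota$. In both positions the crossingless diagrams in $P$ form an $R$-basis:
$$d_\pm\,x^iy^jz^k,\qquad\gamma_m\,x^iy^j\quad(m\in\Z).$$
Here $d_\pm$ are the two boundary parallel arcs, and the $\gamma_m$ are the essential arcs, which differ by half twists along $z$. In the first position the reflection exchanges $d_+$ and $d_-$ and sends $\gamma_m$ to $\gamma_{1-m}$. In the second it fixes $d_\pm$ and sends $\gamma_m$ to $\gamma_{-m}$. This proves the first sentence.

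The diagrams containing $d_\pm$ span a free $R[x,y,z]$-module of rank two. Modulo this submodule, resolving two crossings gives $z\gamma_m=A^2\gamma_{m+1}+A^{-2}\gamma_{m-1}$, up to reversing the numbering. Hence the diagrams with $i,j,k<N$ and $-N<m\le N$ form the required bases.
\end{proof}

Let $\boT_{m,m'}$ be the skein module of the collar of an annulus around $c$, with $m$ marked points on the inner face and $m'$ on the outer face. It has a basis of crossingless annular diagrams. We regard $\tau$ as an element of $\boT_{2,2}$ and $\omega$ as an element of $\boT_{2,0}$.

\begin{lemma}\label{annulus}
If $h\in\boT_{m,2}$ satisfies $\omega h=0$, then $h\in(1+\tau)\boT_{m,2}$.
\end{lemma}
\begin{proof}
The module $\boT_{m,0}$ is free over $R[c]$. A basis is given by the non-crossing matchings of $m$ points in a disc, together with a complementary region in which to put the hole.

The $\tau$-orbits of diagrams in $\boT_{m,2}$ with two through strands correspond to matchings with a distinguished chord. If $h_j$ represents such an orbit, $\omega h_j$ is up to sign the difference of the two regions adjacent to the chord. The other diagrams are $\beta_1h_0$ and $\beta_2h_0=\tau\beta_1h_0$, with $h_0$ a diagram in $\boT_{m,0}$.

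So modulo $1+\tau$ we can write $h=\sum\lambda_jh_j+\beta_1h_0$ with $h_0\in\boT_{m,0}$, and then $\sum\lambda_j\omega h_j+(\delta-c)h_0=0$. The regions and chords of a matching form a tree, so the $\omega h_j$ remain independent when we set $c=\delta$. Thus all $\lambda_j$ vanish, and then $h_0=0$.
\end{proof}

\begin{lemma}\label{kernel}
The action of $S(X)$ on $V$ descends to $C$. For every $R$-algebra $D$, its action on $K_D=\ker(\omega:C_D\to S_D(H))$ factors through $S(\partial M)$.
\end{lemma}
\begin{proof}
The action commutes with $\tau$ and $\omega$. The algebra $S(X)$ is generated by simple closed curves, and the non-peripheral ones commute with $\iota$. The curves $b_1,b_2$ are exchanged by $\iota$. But $\omega(b_1-b_2)=0$ in $\boT_{2,0}$, so $(b_1-b_2)V\subset(1+\tau)V$ by Lemma \ref{annulus}. Hence $V^++V^-$ is a submodule.

Let $L'$ be a slide over $b_1$ or $b_2$ of a link $L$ in the collar of $X$. Then $L$ and $L'$ are the two closures of a tangle $\eta$ along a parallel copy $c'$ of $c$. For $\alpha\in V_D$, the tangle $\eta\alpha$ has two ends on $c$ and two on $c'$. Let $\omega_1,\omega_2\in\boT_{4,2}$ apply $\omega$ to the first or to the second pair and bring the remaining pair to $p,q$. We have $\omega\omega_1=\omega\omega_2$, so $\omega_1-\omega_2\in(1+\tau)\boT_{4,2}$. Applied to $\eta\alpha$, this gives
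$$(L-L')\alpha\equiv\eta\,\omega(\alpha)\pmod{(1+\tau)V_D}.$$
Therefore $L-L'$ annihilates $K_D$.
\end{proof}

\section{Surfaces in the complement of the tunnel}
Let $\Gamma=\pi_1(H)\rtimes\langle\iota\rangle$ be the orbifold fundamental group of $H/\iota$. This section is devoted to the following statement.

\begin{proposition}\label{tree}
If $\Gamma$ acts on a tree without inversion and $\pi_1(X)$ fixes a vertex, then $\pi_1(H)$ fixes a vertex.
\end{proposition}

\subsection{Handles and faces}
We use Y.-Q. Wu's version of Jaco's handle addition theorem \cite[Theorem 1]{wu}. Let $B\subset\partial W$ be a surface, let $\gamma\subset B$ be a 1-manifold such that $B\setminus\gamma$ is compressible, and let $e\subset B\setminus\gamma$ be a circle. If the surface obtained from $B$ in $W[e]$ has a compressing disc meeting $\gamma$ in $s$ points, then $B\setminus e$ has one meeting $\gamma$ in at most $s$ points.

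\begin{lemma}\label{handles}
Let $e_1,\dots,e_m$ be disjoint essential curves in $\partial W$, and let $\gamma$ be a disjoint, possibly empty, union of further essential curves. Let $D_1,\dots,D_m$ be disjoint compressing discs of $\partial W$ such that $D_i$ misses $\gamma$ and all $e_j$ with $j\ne i$. Let $s\ge0$. If $\partial W\setminus\bigcup e_i$ has no compressing disc meeting $\gamma$ at most $s$ times, neither has $\partial W[e_1,\dots,e_m]$.
\end{lemma}
\begin{proof}
The hypothesis implies that $\partial D_i$ cannot be isotoped off $e_i$ and that no $e_i$ bounds a disc in $W$. By Wu's theorem, $\partial W[e_1]\setminus\bigcup_{i>1}e_i$ has no compressing disc meeting $\gamma$ at most $s$ times. We can conclude by induction once we know that $\partial D_j$ is essential in $\partial W[e_1]$ for $j>1$.

If it is not, then either $\partial D_j$ is parallel to $e_1$, which is impossible, or it bounds a once-punctured torus containing $e_1$. In the latter case this torus also contains $\partial D_1$, and is filled by $e_1\cup\partial D_1$. As $e_j$ misses these two curves, it meets the torus in inessential arcs only. Then $\partial D_j$ can be isotoped off $e_j$, a contradiction.
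\end{proof}

Let $G\subset H$ be an incompressible surface whose components are all separating. Suppose that $\partial G$ consists either of $2n$ copies of $c$ or of $n$ copies of a separating curve. We call the components of $\Sigma\setminus\partial G$ \emph{regions} and fix a non-annular one, the \emph{outer} region. The \emph{depth} of a region is the number of curves to be crossed to reach the outer region. It ranges from $0$ to $n$.

Let $D$ be a meridian disc which meets $G$ in a non-empty set of essential arcs, and whose boundary crosses the regions in essential arcs, called \emph{corners}. The components of $D$ cut along $G$ are its \emph{faces}. They are compressing discs in $H$ cut along $G$. A face is \emph{level} if all its corners have the same depth. A \emph{bigon} has one corner and a \emph{rectangle} has two. An arc of $D\cap G$ is \emph{regular} if both its ends lie between depths $i-1$ and $i$ for the same $i$.

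\begin{lemma}\label{faces}
Assume that no bigon has its corner in an annular region. Then there is a level face of each depth, and a regular arc between any two consecutive depths. If no bigon has depth $n$, there is a chain of adjacent level faces $E_0,\dots,E_{n-1}$ of depths $0,\dots,n-1$, where $E_0$ is a bigon and the others are rectangles. The same holds with the order of the depths reversed.
\end{lemma}
\begin{proof}
Along $\partial D$ the depth moves by $\pm1$ and changes direction exactly at $0$ and $n$. As $G$ separates, the depths of the corners of a face have the same parity. So two corners of a face joined by a regular arc have the same depth.

Let $D'$ be the subdisc cut off by an outermost irregular arc, or $D'=D$ if there is none. All faces of $D'$ are level. If $D'\ne D$, let $d$ be the depth of the face next to the irregular arc. Then $0<d<n$, and the path $\partial D'\cap\Sigma$ crosses its first and last corners, both of depth $d$, in the same direction. It is not a single corner, since there is no such bigon. So it passes through depths $0$ and $n$, and this proves the first assertion.

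Now choose a face of depth $n$ in $D'$ as far as possible from the irregular arc, or from any fixed face if $D'=D$. It is not a bigon, so one of its arcs cuts off a subdisc of $D'$ with no face of depth $n$. The corners of this subdisc have depths $n-1,\dots,1,0,1,\dots,n-1$. Its faces are level and only that of depth $0$ can be a bigon, so they form the required chain.
\end{proof}

\subsection{Proof of Proposition \ref{tree}}
Suppose that $\pi_1(H)$ has no fixed vertex. We perform the construction of Culler and Shalen \cite{cs} equivariantly, using the equivariant loop theorem \cite{my}. It gives a non-empty $\iota$-invariant two-sided incompressible surface $F\subset H$, disjoint from $X$, with no boundary parallel component. Its boundary consists of copies of $c$, and capping them off yields a closed surface $\hat F\subset M$. We will show that $\hat F$ has an essential component, which contradicts smallness.

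Since $M$ is small, it has no closed non-separating surface. So the components of $F$ separate, and $\partial F$ has an even number $2n$ of curves. Let $Y_1,\dots,Y_{2n-1}$ be the successive annular regions. No boundary compressing disc of $F$ crosses one of them, since $F$ would then be compressible or contain a boundary parallel annulus.

Choose an $\iota$-invariant non-empty union of disjoint meridian discs meeting $F$ as little as possible. By equivariant cut and paste, its intersections with $F$ are essential arcs and its corners are essential. Lemma \ref{faces} provides a chain $E_0,\dots,E_{n-1}$ and a level face $E_n$ of depth $n$. We now construct a surface $G$ and curves $e_i$ on the boundary of the manifold $W$ obtained by cutting $H$ along $G$, with these properties.
\begin{itemize}
\item[(a)] Attaching handles to $W$ along the $e_i$ gives $M$ cut along $\hat F$.
\item[(b)] The surface $\partial W\setminus\bigcup e_i$ is incompressible.
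\item[(c)] Each $e_i$ has a face which misses the other $e_j$, and these faces are disjoint.
\item[(d)] Each component of $\partial G$ contains both ends of some arc of intersection with the meridian discs.
\end{itemize}

\emph{Case 1: the corner of $E_0$ has both ends on the same curve of $\partial F$.} After renumbering, both corners of $E_i$ lie in $Y_i$ for $0<i<n$, and both corners of $\iota E_i$ lie in $Y_{2n-i}$. Take $G=F$, and for the $e_i$ take $b_1$, $b_2$ and the cores of the $Y_i$. The faces $E_0,\dots,E_n,\iota E_0,\dots,\iota E_{n-1}$ give (c) and (d), while (a) and (b) are clear.

\emph{Case 2: the corner of $E_0$ joins two different curves of $\partial F$.} Then $E_i$ has one corner in $Y_i$ and one in $Y_{2n-i}$ for $0<i<n$. Let $G$ be obtained by boundary compressing $F$ along $E_0,\dots,E_{n-1}$ in turn. It is incompressible, and its boundary consists of $n$ copies of a separating curve, which bounds a disc in $M$ outside $H$. Capping off $G$ gives a surface isotopic to $\hat F$. The regions are a once-punctured torus $X_0\subset X$, which we take as outer, annuli $Y'_1,\dots,Y'_{n-1}$, and a once-punctured torus $X_n\supset c$.

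Let $e_0=\partial X_0$, let $e_i$ be the core of $Y'_i$, and let $e_n=c$. Then (a) holds. So does (b): for the piece containing $X_n$, it is the incompressibility of the surface we had before the last compression. The manifold $W$ is $H$ cut along $F$ and along $E_0,\dots,E_{n-1}$, and $e_i$ is a band sum of the cores of $Y_i$ and $Y_{2n-i}$ for $0<i<n$. Hence:
\begin{itemize}
\item[($*$)] No disc in $W$ meets $\bigcup e_i$ in a single point lying on some $e_i$ with $i\ge1$.
\end{itemize}
Indeed it would give a boundary compressing disc of $F$ across some $Y_i$. So Lemma \ref{faces} applies to $G$ and a new meridian disc meeting it minimally, and gives (c) and (d).

\medskip
In both cases, (d) and an innermost disc argument show that the arcs with both ends on one boundary curve close up to essential curves in $\hat F$. In particular $\hat F$ contains no sphere. By Lemma \ref{handles} with $\gamma=\emptyset$, it is incompressible.

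It remains to exclude that all components of $\hat F$ are boundary parallel tori. Suppose they are. The component $W_0$ of $W$ containing the outer region then becomes $\partial M\times I$ once its handles are attached. Let $E\subset W_0$ be a face which crosses its curve $e$ twice, in opposite directions. Together with a strip in the handle, it forms an incompressible annulus in $\partial M\times I$. Cutting along this annulus amounts to cutting $W_0$ along $E$ and forgetting $e$. The faces of the remaining curves are still compressing discs, because their arcs end on components of $\partial G$ which $E$ does not touch. So Lemma \ref{handles} applies to the cut manifold.

Suppose first that some bigon has its corner in the outer region. In Case 1 we cut along both $E_0$ and $\iota E_0$, and in Case 2 along this one bigon. The corners cut the outer region into annuli, whose cores we call $\gamma$. The annuli removed from $\partial M\times I$ are vertical, so each remaining piece is a solid torus with a meridian disc meeting $\gamma$ once. By Lemma \ref{handles} and (b), each component of the cut $W_0$ has a disc which meets $\gamma$ once and misses the remaining $e_i$. This is a boundary compression of an incompressible surface across an annulus, so the component is the product of that annulus with an interval. Thus $W_0$ is the product of the outer region with an interval, and $F$ has a boundary parallel component, a contradiction.

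Otherwise we are in Case 2, and Lemma \ref{faces} gives a bigon in $X_n$ and a rectangle in each $Y'_i$. If $W_0$ contained some $Y'_i$, the annulus made from its rectangle would be boundary parallel in $\partial M\times I$. Apply Lemma \ref{handles} with $\gamma$ the two curves obtained by surgering $e_i$ along the rectangle. We get a disc which contradicts (b) or ($*$).

If $W_0$ contained $X_n$, a neighbourhood of $X_n$, its bigon and its handle would be a solid torus, cut off by an annulus which winds as many times as the bigon meets $c$. This annulus is boundary parallel, so the bigon meets $c$ once, again contradicting ($*$).

So $W_0$ is a genus two handlebody with $W_0[e_0]=\partial M\times I$. This Heegaard splitting is standard \cite{st}, hence $W_0=X_0\times I$ and $F$ has a boundary parallel component. This last contradiction proves the proposition.\qed

\section{Character varieties and roots of unity}
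Let $\zeta\in\C$ be a root of unity, let $N_0$ be the order of $\zeta^4$, and put $N=2N_0$ and $\varepsilon=\zeta^{N_0^2}$. In this section $D$ is the ring $\Z[\zeta]$ or one of its finite residue fields, with $A=\zeta$. Every residue field of $R$ at a maximal ideal arises in this way.

We recall two facts from \cite{bw,le2}. Threading every component of a link by $T_{N_0}$ defines a linear map from the skein module at $A=\varepsilon$ to the skein module at $A=\zeta$. Passing a strand through a threaded component multiplies the result by $\zeta^{2N_0}=\pm1$. These are proved over $\C$, but they hold over $\Z[\zeta]$ for handlebodies, whose relative skein modules are free.

\subsection{Threaded knots}
For $g\in\pi_1(H)$, let $\theta_g\in\Z[\xi_1,\xi_2,\xi_3]$ be the polynomial expressing $\tr(g)^2-2$ in terms of the traces of $x,y,z$.

\begin{lemma}\label{thread}
Adding a knot of class $g$ threaded by $T_N$ defines an operator $t_g$ on $S_D(H)$ and on $V_D$. It is the multiplication by $\theta_g(\xi)$, where $\xi=\pm(T_{N_0}(x),T_{N_0}(y),T_{N_0}(z))$ with a sign depending only on $\zeta$.
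\end{lemma}
\begin{proof}
Since $T_N=T_{N_0}^2-2$, strands pass freely through the threaded knot, which we may therefore push below everything else. By the first fact, it is enough to show that at $A=\varepsilon$ the 2-cable of the knot equals $\theta_g(\pm(x,y,z))+2$.

A diagram of this cable in $P$ has a number of crossings divisible by 4, and $\varepsilon^4=1$. So a state with $b$ negative smoothings has coefficient $\varepsilon^{-2b}$. If $\varepsilon^2=1$, we get the same polynomial as at $A=-1$, where a knot is minus its trace function. If $\varepsilon^2=-1$, trivial circles have value $2$. As $P$ is planar, changing one smoothing changes the number of circles by one, and the all-positive state of a 2-cable has an even number of circles. So $(-1)^b$ is $-1$ to the number of circles, and we get the previous polynomial evaluated at $(-x,-y,-z)$.
\end{proof}

We obtain finite extensions of rings
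$$Z=D[T_N(x),T_N(y),T_N(z)]\ \subset\ Z'=D[t_g,\ g\in\pi_1(H)]\ \subset\ D[\xi].$$
The operators $t_g$ commute with insertion in a collar and with sliding the marked points. They commute with $\iota$ because $\theta_{\iota(g)}=\theta_g$. So $Z'$ acts on $C_D$, $K_D$ and $S_D(M)$, and these modules are finitely generated over $Z$ by Lemma \ref{basis}.

\subsection{Finiteness and exactness}
\begin{lemma}\label{finite}
\begin{itemize}
\item[(i)] If $D$ is a field, $V_D$ is finitely generated over $S_D(X)$.
\item[(ii)] The modules $S_D(M)$ and $K_D$ are finitely generated over $D[t_\mu]$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For $g\in\pi_1(X)$, the operator $t_g$ comes from $S_D(X)$. So it suffices to show that $D[\xi]$ is integral over the algebra generated by these $t_g$. If not, there is a discrete valuation of $D(\xi)$ which is negative on some $\xi_i$, and non-negative on $t_g$ whenever $g$ is a generator of $\pi_1(X)$ or a product of two generators.

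Over a finite extension of $D(\xi)$ there is an irreducible representation $\rho$ of $\pi_1(H)$ in $\mathrm{SL}_2$ with traces $\xi$. In the associated Bruhat--Tits tree, $\pi_1(X)$ has a fixed vertex by Serre's lemma, and $\pi_1(H)$ has none. Choose generators $u,v$ of $\pi_1(H)$ which are inverted by $\iota$. The matrix $\rho(uv)-\rho(vu)$ is invertible, has scalar square, and conjugates $\rho(u),\rho(v)$ to their inverses. So the action extends to $\Gamma$, without inversion after subdividing the tree. This contradicts Proposition \ref{tree}.

(ii) Let $Q$ be one of the two modules. The algebra $S(X)$ acts on it through $S(\partial M)$, by Lemma \ref{kernel} in the case of $K_D$. An element $g$ of the kernel $\Pi$ of $\pi_1(X)\to\pi_1(\partial M)$ is represented by a band sum of copies of $b_1$ and $b_2$ which is an unknot in $\partial M\times I$. So $t_g$ acts on $Q$ as $T_N(\delta)=2$.

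Let $\gq$ be a prime of $Z'$ containing the annihilator of $Q$. It gives a representation $\rho$ of $\pi_1(H)$ in $\mathrm{SL}_2$ over a finite extension of the fraction field of $Z'/\gq$, which we take diagonal if it is reducible. All elements of $\rho(\Pi)$ have trace $\pm2$. If $\rho(c)\ne\pm1$, the group $\rho(\Pi)$ has a unique invariant line. This line is preserved by $\pi_1(X)$, which normalizes $\Pi$, and by the stable letter of $\pi_1(\Sigma)$, which conjugates $b_1$ to $b_2$. Then $\rho$ is reducible, hence diagonal, which is absurd. So $\rho$ induces a representation of $\pi_1(M)$ in $\mathrm{PSL}_2$.

If $Z'/\gq$ were not integral over the image of $D[t_\mu]$, a discrete valuation would give a non-trivial action of $\pi_1(M)$ on a tree in which $\mu$ fixes a vertex. Then $M$ would contain an essential surface which is closed or has slope $\mu$ \cite{cs}, contrary to our assumptions. Hence $Z'$ modulo the annihilator of $Q$ is finite over $D[t_\mu]$.
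\end{proof}

\begin{proposition}\label{closed}
Let $k$ be the residue field of $R$ at a maximal ideal. The sequence
$$0\to V^+_k\oplus V^-_k\to V_k\to S_k(H)\to S_k(M)\to0$$
is exact, and $S_k(M)$ is a free $k[\mu]$-module of finite rank.
\end{proposition}
\begin{proof}
Put $r=N^3$. Over the polynomial ring $Z$, the modules $S_k(H)$ and $V_k$ are free of ranks $r$ and $4r$, and $V^+_k\oplus V^-_k$ is generated by $3r$ elements, by Lemma \ref{basis}. By Lemma \ref{finite}, the supports of $K_k$ and $S_k(M)$ have dimension at most one. Hence $C_k$ has rank $r$, and the image of $V^+_k\oplus V^-_k$ in $V_k$ has rank $3r$. It follows that $V^+_k\oplus V^-_k$ is free and injects into $V_k$.

So $C_k$ has projective dimension at most one, and its associated primes have height at most one. Its submodule $K_k$ is supported in codimension at least two, hence vanishes. This proves exactness.

Now $S_k(M)$ has projective dimension at most two over $Z$, which has dimension three. So it has no non-zero $Z$-submodule of finite length. It is finitely generated over $k[\mu]$, because $t_\mu$ acts as $T_N(\mu)$. Its $k[\mu]$-torsion is a finite dimensional $Z$-submodule and is therefore zero.
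\end{proof}

\section{A filtration on the skein module}
Let $\Sigma^\circ$ be a punctured surface with an ideal triangulation. The multicurves, which form a basis of $S(\Sigma^\circ)$, are indexed by their intersection numbers with the edges. These weights form a finitely generated submonoid $\Lambda$ of a power of $\N$. The product of the multicurves of weights $\lambda$ and $\lambda'$ is a power of $A$ times the multicurve of weight $\lambda+\lambda'$, plus terms whose weights are coordinatewise smaller \cite{af,fkl}.

Fix an edge $e$. Let $D$ be a domain of the form $(R/\gp)[1/f_0]$ and put $\boA=S_D(\Sigma^\circ)$. Let $\boA_n$ be the span of the multicurves meeting $e$ at most $n$ times. The next lemma is a filtered form of generic freeness. We write $D_f=D[1/f]$.

\begin{lemma}\label{generic}
Let $Q$ be a finitely generated $\boA$-module. There is a non-zero $f\in D$ such that $Q\otimes D_f$ is free over $D_f$. If $Q\otimes k$ is finitely generated over $\boA_0$ for every residue field $k$ of $D$ at a maximal ideal, then $Q\otimes D_f$ is finitely generated over $\boA_0\otimes D_f$.
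\end{lemma}
\begin{proof}
Write $Q=\boA^s/I$. Order the basis of $\boA^s$ by comparing the weights lexicographically, starting with $e$, and then the index of the factor. This is a well-order. In each factor, the leading weights of the elements of $I$ form an ideal of the monoid $\Lambda$, which is finitely generated. Choose elements of $I$ realizing generators of these ideals, and let $f$ be the product of their leading coefficients.

Call a basis element \emph{standard} if it is not the leading term of an element of $I$. The standard elements are independent in $Q\otimes D_f$, and division by the chosen elements shows that they span it. Division does not increase the weight on $e$. So the image of $\boA_n^s$ is spanned by the standard elements of weight at most $n$ on $e$.

Both statements survive reduction modulo a maximal ideal of $D_f$. If this reduction is finitely generated over $\boA_0$, it equals the image of $\boA_n^s$ for some $n$. Then all standard elements have weight at most $n$ on $e$, and $Q\otimes D_f$ is the image of $\boA_n^s\otimes D_f$. Finally $\boA_n$ is finitely generated over $\boA_0$, because the corresponding weights form a finite union of translates of the monoid of weights vanishing on $e$.
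\end{proof}

\begin{proposition}\label{projective}
The $R[\mu]$-module $S(M)$ is finitely generated and flat.
\end{proposition}

This proposition implies Theorem \ref{main}. Indeed $S(M)$ is then projective, and finitely generated projective modules over $\Z[A^{\pm1},\mu]$ are free \cite{sw}. The description of $S(M)\otimes\C$ follows by specializing a basis at $A=-1$.

\begin{proof}
For a prime $\gp$ of $R$, let $\kappa(\gp)$ be its residue field. We proceed in four steps.

\emph{Finite generation on dense open sets.} Fix $\gp$ and put $D=R/\gp$. Slide the marked points along $c$ into a small disc, and let $\Sigma^\circ$ be its complement in $\Sigma$. Choose a triangulation with $e=c\cap\Sigma^\circ$ as an edge, so that $\boA_0=S_D(X)$. By Lemma \ref{basis}, $V$ is finitely generated under stacking from below, hence over $S(\Sigma^\circ)$. By Lemmas \ref{finite}(i) and \ref{generic}, $V_{D_f}$ is finitely generated over $S_{D_f}(X)$ for some $f\ne0$. So are its quotients $C_{D_f}$ and $S_{D_f}(M)$, the latter through closing by $\beta_1$.

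We apply Lemma \ref{generic} twice more, replacing $f$ by a multiple. For the punctured surface $X$, it shows that $C_{D_f}$ is free over $D_f$. For the torus $\partial M$ punctured at a point of $\mu$, with $e=\mu$, it shows that $S_{D_f}(M)$ is finitely generated over $D_f[\mu]$. Here the hypothesis is supplied by Proposition \ref{closed}.

\emph{Flatness over $R$.} The maximal ideals of $D_f$ have zero intersection. So a linear map defined on a free $D_f$-module is injective if it is injective modulo every maximal ideal. By Proposition \ref{closed}, the maps $V^+\oplus V^-\to V$ and $C\to S(H)$ are therefore injective after tensoring with $\kappa(\gp)$, for every $\gp$.

Over a Noetherian ring, a map of flat modules which is injective on all such fibres has a flat cokernel, as one sees by filtering finitely generated modules with quotients $R/\gp$. Applying this twice, we find that $C$ and then $S(M)$ are flat over $R$.

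\emph{Constancy of the rank.} Let $D'$ be one of the rings $D_f$ above, or a ring $\Z[\zeta]$. The module $S_{D'}(M)$ is finitely generated over $D'[\mu]$, by the first step or by Lemma \ref{finite}(ii). It is flat over $D'$, and its closed fibres are free over $k[\mu]$. By the fibrewise criterion of flatness it is projective over $D'[\mu]$, and so it has constant rank.

Let $d(\zeta)$ be this rank for $D'=\Z[\zeta]$. If $\zeta/\zeta'$ has order a power of a prime $\ell$, then $\zeta$ and $\zeta'$ have a common reduction in characteristic $\ell$, so $d(\zeta)=d(\zeta')$. A chain of such steps joins any root of unity to $1$. Hence all closed fibres have the same rank $d$. Since each $D_f$ has a maximal ideal, $S(M)\otimes\kappa(\gp)$ is free of rank $d$ over $\kappa(\gp)[\mu]$ for every $\gp$. As $S(M)$ is flat over $R$ with flat fibres, it is flat over $R[\mu]$.

\emph{Finite generation.} By the first step and Noetherian induction on $\operatorname{Spec}R$, there is a finite subset of $S(M)$ which generates $S(M)\otimes\kappa(\gp)$ over $\kappa(\gp)[\mu]$ for all $\gp$. Let $B$ be the local ring of $R[\mu]$ at any prime. Choose $d$ elements of this subset forming a basis of $S(M)\otimes B$ modulo the maximal ideal of $B$.

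They define a map $B^d\to S(M)\otimes B$ which is injective on the closed fibre. The target is flat, hence a filtered colimit of finite free modules, and the maps from $B^d$ to these are eventually split injections. So our map is injective with flat cokernel. This cokernel has rank $d-d=0$ over the domain $B$, and is therefore zero. Thus the finite subset generates $S(M)$ locally at every prime, and so generates it.
\end{proof}

\end{document}
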